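# Stationary states and phase transitions for fractional Brownian motion in shallow potentials

Claude

*Autonomous unpublished manuscript*

**Abstract** We study a particle on the line, driven by a fractional Brownian motion of arbitrary Hurst index $H$ and pulled back by a force of size $a|x|^q$ at large distances. Guggenberger, Chechkin and Metzler (2022) predicted that a stationary state exists only when $q>1-1/H$. We prove that there is a unique, attracting stationary state above this exponent and none below it, and we find the order of its tails. On the critical line the prediction has to be corrected, because a second transition occurs at a strength $a_c\in(0,\infty)$. For $a<a_c$ the particle is not confined. For $a>a_c$ it has a stationary state with power tails, whose index we identify. As an application we obtain a recurrence criterion for fractional Bessel processes.

**Key words** Fractional Brownian motion · Lamperti's problem · Random dynamical system · Scaling flow · Survival exponent

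## 1 Introduction

How weak can a restoring force be and still hold a noisy particle? For Markov processes the question goes back to Lamperti [17], and later developments are collected in [20].

The ergodic theory of equations driven by a fractional Brownian motion (fBm) was founded by Hairer [13]. Multiplicative noise is treated in [14, 9], and more recent advances include [18, 25, 3, 8]. These works concern forces that grow at least linearly. Below linear growth, the well understood case is the fractional storage model [23], where the force is constant.

This article treats all power-law forces and all Hurst indices in dimension one. We determine the phase diagram except at one point, where the answer already depends on lower order terms for Brownian motion. To our knowledge, no such classification was known for any $H\ne1/2$.

### 1.1 The fractional Wiener space

Fix $H\in(0,1)$. Let $\Omega$ be the space of continuous $\omega:\mathbb R\to\mathbb R$ with $\omega(0)=0$. Under $\mathbb P$, the canonical process $B$ is a centred Gaussian process with $\mathbb E(B_t-B_s)^2=|t-s|^{2H}$. The shifts and scalings

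$$\tau_t\omega:=\omega(t+\cdot)-\omega(t),\qquad S_\lambda\omega:=\lambda^{-H}\omega(\lambda\,\cdot)$$

preserve $\mathbb P$, and the shift is mixing. The process $Z_s:=S_{e^s}B(1)$ is stationary, and its covariance is positive and integrable.

### 1.2 Lamperti's criterion and its predicted fractional version

For $H=1/2$ the invariant density is explicit. A force $a|x|^q$ confines if $q>-1$, fails to confine if $q<-1$, and has the threshold $a=1/2$ if $q=-1$.

For other $H$ there is no such formula. The force needs a time of order $r^{1-q}$ to bring the particle back from distance $r$. Meanwhile the noise moves by $r^{H(1-q)}$. The two effects balance at

$$q_c:=1-1/H .$$

From simulations in the potentials $|x|^m$, with $m=q+1\in(0,2)$, Guggenberger, Chechkin and Metzler [12] concluded that stationary states exist only for $m>2-1/H$. Meerson and Sasorov [19] reached this condition by the optimal fluctuation method, and predicted that the logarithm of the tail is of order $-r^{2+2H(m-2)}$. These arguments are not rigorous, and a comparison of exponents cannot decide the critical line.

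### 1.3 Phase transition in a self-similar environment

Offret [24], following Gradinaru and Offret [11], found a comparable transition for a Brownian particle in the potential $t^{-\beta}\theta(x)$, where $\theta$ is a Wiener path. At the critical value of $\beta$ he passes to logarithmic time. The scalings then turn $\theta$ into a stationary environment, and the quenched kernels form a cocycle. Returns to a compact set are controlled by random constants, of which only averages along the flow matter. The limit is constructed by pull-back.

Our method comes from that work. On the critical line our equation is also a cocycle over the scaling flow. It comes with no environment, so we create one by removing an independent part of the noise at each scale. Given what remains, the particle observed at geometric times is a Markov chain.

### 1.4 Overview of the article

Section 2 states the results and Section 3 applies them. Section 4 gathers Gaussian tools and criteria for confinement, and Section 5 treats the case $q>q_c$. Section 6 contains the main estimate, which decouples the past from a rare event of the future. The last two sections deal with the survival exponent and with the case $q\le q_c$.

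## 2 Model and statement of results

### 2.1 Stationary solutions

We consider

$$dX_t=b(X_t)\,dt+dB_t, \tag{2.1}$$

where $b$ is locally Lipschitz and, for some $a>0$ and $q\in\mathbb R$,

$$b(x)\sim-a\,\mathrm{sgn}(x)|x|^q\quad\text{as }|x|\to\infty. \tag{2.2}$$

The difference $X-B$ solves an ordinary differential equation. It does not explode, since $b$ points inwards far from the origin. Write $\phi_{s,t}(y)=\phi_{s,t}(y,\omega)$ for the solution at time $t$ started from $y$ at time $s$. It is continuous in $(y,\omega)$, increasing in $y$, and determined by the increments of $\omega$ on $[s,t]$. We set

$$U(y):=\sup_{s\le0}\phi_{s,0}(y).$$

**Definition 2.1.** A *stationary solution* is a real Borel function $\xi$ of $\omega|_{(-\infty,0]}$ such that $\xi\circ\tau_t=\phi_{0,t}(\xi)$ a.s., for every $t\ge0$. Its law is denoted by $\pi$.

The equation is *confining* if it has a stationary solution $\xi$, unique up to null sets, and a.s. $\phi_{s,0}(y)\to\xi$ as $s\to-\infty$ for all $y$. It is *non-confining* if it has no stationary solution and, for all $y$ and $R$,

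$$\lim_{T\to\infty}\frac1T\int_0^T\mathbb P(|\phi_{0,t}(y)|\le R)\,dt=0 .$$

In the confining case, $X_t$ converges in law to $\pi$ from every starting point. In the non-confining case, it converges in law from none.

### 2.2 Above the critical exponent

**Theorem 2.1.** *Assume that $q>q_c$, and let $\kappa:=2-2H(1-q)>0$. Then (2.1) is confining, and there are $c,C>0$ such that, for large $r$,*

$$e^{-Cr^\kappa}\le\pi(|x|>r)\le e^{-cr^\kappa}.$$

This is the exponent predicted in [19]. The theorem is the elementary part of the picture, since a single scale dominates the cost of reaching distance $r$.

### 2.3 The survival exponent

At $q=q_c$ all scales contribute equally. For $a\ge0$, consider the self-similar equation

$$\psi_t=1-a\int_0^t\psi_u^{q_c}\,du+B_t, \tag{2.3}$$

stopped when it reaches $0$. Let $\Sigma_a(T)$ be the event that $\psi>0$ on $[0,T]$.

**Theorem 2.2.** *For every $a\ge 0$ the limit*

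$$\vartheta(a):=-\lim_{T\to\infty}\frac{\log\mathbb P(\Sigma_a(T))}{\log T}$$

*exists and is finite. It is a continuous, nondecreasing and convex function of $a^H$. Moreover $\vartheta(0)=1-H$, and $\vartheta(a)\ge c\,a^{2H}$ for some $c>0$. Consequently there is a unique $a_c=a_c(H)\in(0,\infty)$ such that $\vartheta(a)-1$ has the sign of $a-a_c$.*

For $H=1/2$, $\psi$ is a Bessel process and $\vartheta(a)=a+1/2$. The value $\vartheta(0)$ is Molchan's theorem [21]; see [22] for a recent refinement.

The scaling flow enters as follows. Since $1+Hq_c=H$, the rescaled effect of the force, $\alpha_s:=e^{-Hs}(B-\psi)(e^s)$, solves

$$\dot\alpha_s=-H\alpha_s+a(Z_s-\alpha_s)^{q_c}. \tag{2.4}$$

This is a cocycle in the stationary environment $Z$, and survival means that $\alpha$ stays below $Z$. We chain such events over blocks of scales by positive association, an idea that goes back to Slepian [27].

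### 2.4 On and below the critical line

**Theorem 2.3.** *Let $H\in(0,1)$.*

1. *If $q=q_c$ and $a>a_c$, then (2.1) is confining and, as $r\to\infty$,*
$$\pi((r,\infty))=r^{-(\vartheta(a)-1)/H+o(1)} .$$
*The same holds for $\pi((-\infty,-r))$, and for $\mathbb P(U(y)>r)$ with any fixed $y$.*
2. *If $q=q_c$ and $a<a_c$, or if $q<q_c$, then (2.1) is non-confining.*

Neither $a_c$ nor the tail index depends on the values of $b$ on a compact set.

Point 2 is where the difficulty lies. In a stationary state, excursions from a compact set have finite mean length, which suggests $\vartheta\ge1$. But a long excursion is a rare event of the future, and conditioning on it distorts the past at every scale. One must show that the distorted past can still leave the particle near the origin, at a cost $T^{-o(1)}$. Proposition 6.1 provides this.

## 3 Application to power potentials and fractional Bessel processes

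### 3.1 Associated models

The first model is that of [12]. Take $b=-V'$, where $V(x)=k|x|^m$ for large $|x|$, with $k,m>0$, and $V$ is smoothed in any way near the origin. The second is the fractional Bessel process

$$Y_t=1+a\int_0^tY_u^{q_c}\,du+B_t,\qquad a>0,$$

stopped if it reaches $0$. For $H=1/2$ this is a Bessel process of dimension $1+2a$. For $H>1/2$, positivity was proved in [15] for more singular drifts, with exponent strictly below $q_c$.

### 3.2 Associated asymptotic behaviours

The first corollary is immediate.

**Corollary 3.1.** *The potential $V$ is confining if $m>2-1/H$ and non-confining if $m<2-1/H$. If $m=2-1/H$, it is confining for $km>a_c$ and non-confining for $km<a_c$.*

Theorem 2.1 also shows that, for $H<1/2$, the bounded potentials that behave like $-|x|^m$ with $2-1/H<m<0$ are confining.

**Corollary 3.2.** *If $a<a_c$, then $\inf_tY_t=0$ a.s. If $a>a_c$, then $\inf_t Y_t>0$ a.s., and*

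$$\mathbb P\big(\inf_tY_t\le\varepsilon\big)=\varepsilon^{(\vartheta(a)-1)/H+o(1)}\quad\text{as }\varepsilon\to0 .$$

*Proof.* We use the classical duality between storage and ruin [2]. Let $b$ be odd and Lipschitz, with $b(x)=-ax^{q_c}$ for $x\ge1$. Run (2.1) backwards from $X_0=r>1$. Until it hits $1$, this gives the equation for $Y$, started from $r$ and driven by the fBm $(B_{-t})_{t\geq0}$. Trajectories do not cross, so by scaling

$$\mathbb P(U(1)>r)\le\mathbb P(Y\text{ hits }1/r)\le\mathbb P(U(1)\ge r).$$

The case $a>a_c$ now follows from Theorem 2.3.

Let $a<a_c$, and suppose that $U(1)<\infty$ with positive probability. The event $\{\limsup_{s\to-\infty}\phi_{s,0}(1)<\infty\}$ is shift invariant, so it has probability one. By symmetry, $\liminf_{s\to-\infty}\phi_{s,0}(-1)>-\infty$ a.s. The upper limit is then finite and is a stationary solution, which contradicts Theorem 2.3. Hence $U(1)=\infty$ a.s. ∎

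We do not compute $a_c$ for $H\neq1/2$, and we do not treat higher dimensions. The point $(q,a)=(q_c,a_c)$ cannot be decided from (2.2) alone: for $H=1/2$, logarithmic corrections to $b$ produce both behaviours.

## 4 Preliminaries of Theorems 2.1 and 2.3

The letters $c,C$ denote positive constants that may change from line to line. Replacing $b(x)$ by $-b(-x)$ preserves (2.2), so every estimate on the right half-line has a mirror image.

### 4.1 Gaussian tools

For a compactly supported step function $f$, put $v(f):=\operatorname{Var}\int f\,dB$. It is a constant multiple of $\int|\hat f(u)|^2|u|^{1-2H}du$. We use the following facts, for which [4] is a general reference.

**(G1)** The Cameron–Martin norm $\|h\|^2$ is a constant multiple of $\int|\widehat{h'}(u)|^2|u|^{2H-1}du$. It is invariant under shifts and scalings. It is finite if $h'\in C^1_c$, and for the ramp $\varrho(t):=(t\vee0)\wedge1$. If $\|h\|<\infty$, translation by $h$ preserves null sets and $|\int f\,dh|\le\|h\|v(f)^{1/2}$. Nonempty open subsets of $\Omega$ have positive probability.

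**(G2)** If $\Gamma$ is the supremum of the absolute value of a separable centred Gaussian process and $\mathbb E\Gamma\le m$, then $\mathbb P(\Gamma\ge m+x)\le e^{-x^2/(4m^2)}$ for $x\geq0$.

**(G3)** Gaussian vectors with nonnegative covariances are associated (Pitt [26]). This applies to $(B_t)_{t\ge0}$. By piecewise linear approximation, $\mathbb P(A\cap A')\ge\mathbb P(A)\mathbb P(A')$ for open sets $A,A'\subset C[0,T]$ that are increasing for the pointwise order.

**(G4)** For open sets and $\lambda\in(0,1)$, $\mathbb P(\lambda A+(1-\lambda)A')\ge\mathbb P(A)^\lambda\mathbb P(A')^{1-\lambda}$ (Borell [5]).

The next estimate is also standard.

**Lemma 4.1.** *Let $d(A):=\sqrt{-2\log\mathbb P(A)}$. Then $d(A+h)\le d(A)+\|h\|$.*

*Proof.* Let $\hat h$ be the Gaussian variable associated with $h$. For $\lambda>0$, Jensen's inequality gives $e^{\lambda\mathbb E[\hat h|A]}\le e^{\lambda^2\|h\|^2/2}/\mathbb P(A)$. Optimizing in $\lambda$ yields $\mathbb E[\hat h|A]\le\|h\|d(A)$. Hence

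$$\mathbb P(A+h)=\mathbb E\big[\mathbf 1_Ae^{-\hat h-\|h\|^2/2}\big]\ge\mathbb P(A)\,e^{-\|h\|d(A)-\|h\|^2/2}. \qquad\blacksquare$$

### 4.2 Loss of memory

**Lemma 4.2.** *For all $y$ and $\omega$, $\phi_{0,1}(y,\omega+n\varrho)\to\pm\infty$ as $n\to\pm\infty$.*

*Proof.* Let $z$ be the oscillation of $\omega$ on $[0,1]$. Fix $R$, and let $n\ge\beta:=\sup_{x\le R+z}(-b(x))$, which is finite. Below the level $R+z$ the total drift is at least $n-\beta\geq0$. If the solution visits $[R+z,\infty)$, it therefore ends at $R$ or above. Otherwise it ends at $y+n-\beta-z$ or above. The other limit is the mirror image. ∎

**Proposition 4.1.** *If $\xi$ is a stationary solution with law $\pi$, then $\phi_{0,t}(y)\to\pi$ in law for every $y$.*

*Proof.* Since $\varrho$ vanishes on the negative axis, $\xi(\omega+n\varrho)=\xi(\omega)$. Let

$$\Omega_n:=\{\phi_{0,1}(\xi(\omega),\omega+n\varrho)\ge\phi_{0,1}(y,\omega)\}.$$

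By Lemma 4.2, $\mathbb P(\Omega_n)\to1$. The two noises have the same increments after time $1$. So for $t\ge1$ we have $\phi_{0,t}(y,\omega)\le\xi(\tau_t(\omega+n\varrho))$ a.s. on $\Omega_n$.

Let $D_n$ be the density of the law of $B+n\varrho$. For $f$ bounded, continuous and increasing,

$$\mathbb Ef(\phi_{0,t}(y))\le\mathbb E[f(\xi\circ\tau_t)D_n]+2\|f\|_\infty\mathbb P(\Omega_n^c).$$

By mixing, the first term on the right tends to $\pi(f)$ as $t\to\infty$. Now let $n\to\infty$. The reverse inequality follows by taking $n\to-\infty$. ∎

### 4.3 Two criteria

The first criterion is a familiar argument for order-preserving systems, and the second is the Krylov–Bogolyubov construction; see [1].

**Proposition 4.2.** *If $\sup_{s\le0}|\phi_{s,0}(y)|<\infty$ a.s. for every $y$, then (2.1) is confining.*

*Proof.* For an integer $y\geq1$, let $\overline\xi:=\limsup_{s\to-\infty}\phi_{s,0}(y)$ and $\underline\xi:=\liminf_{s\to-\infty}\phi_{s,0}(-y)$. Both are stationary solutions, because $\phi_{0,t}$ is continuous and increasing. They are ordered, and by Proposition 4.1 they have the same law. Hence they coincide a.s.

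By monotonicity their common value $\xi$ does not depend on $y$, and $\phi_{s,0}\to\xi$ locally uniformly. Any stationary solution $\xi'$ equals $\phi_{-t,0}(\xi'\circ\tau_{-t})$, where the starting point has a fixed law. Therefore $\xi'=\xi$ a.s. ∎

**Proposition 4.3.** *If $b$ is bounded and there is no stationary solution, then (2.1) is non-confining.*

*Proof.* The flow extends continuously to $\overline{\mathbb R}=[-\infty,\infty]$, fixing $\pm\infty$. Let $\mu_T$ be the average over $t\in[0,T]$ of the law of $(\tau_tB,\phi_{0,t}(y))$. Its first marginal is $\mathbb P$, so the family is tight on $\Omega\times\overline{\mathbb R}$.

Suppose that the limit in Definition 2.1 fails. Then some limit point $\mu(d\omega,dx)=\mathbb P(d\omega)\mu_\omega(dx)$ charges $\Omega\times\mathbb R$. It is invariant, that is, $\mu_{\tau_t\omega}$ is a.s. the image of $\mu_\omega$ under $\phi_{0,t}$.

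For bounded measurable $g$ and continuous $f$, the integral $\int g(\omega)f(x)\,d\mu_T$ is unchanged when $g$ is replaced by its conditional expectation given the past. This passes to the limit, since the first marginal is fixed. So $\mu_\omega$ is a function of the past.

By ergodicity, $\mu_\omega(\mathbb R)$ is a positive constant. The smallest median of $\mu_\omega(\,\cdot\,|\,\mathbb R)$ is then a stationary solution, a contradiction. ∎

## 5 Proof of Theorem 2.1

**Step 1: confinement and the upper bound.** Choose $L>0$ such that $b(x)\le-\frac a2x^q$ for $x\ge L$. Let $r\ge2\max(y,L)$, and suppose that $U(y)>r$. Then there are $T>0$ and a solution $x$ with $x_{-T}=r/2$, $x\ge r/2$ on $[-T,0]$, and $x_0>r$.

Let $z$ be the oscillation of $B$ on $[-T,0]$. Then $z\ge r/2$, and $x\le r/2+z\le2z$ on this interval. Moreover

$$z\ge\frac a2\int_{-T}^0x_u^q\,du\ge\begin{cases}cTr^q&\text{if }q\ge0,\\ cTz^q&\text{if }q<0.\end{cases}$$

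Write $T=r^{1-q}t$ and $\gamma:=1/(1-\min(q,0))$. In both cases $z\ge cr(1\vee t)^\gamma$. Since $q>q_c$, we have $\gamma>H$. Summing over dyadic values of $t$ shows that

$$\Gamma:=\sup_{t>0}\,(1\vee t)^{-\gamma}\operatorname{osc}_{[-t,0]}B$$

has finite mean. By scaling and (G2), for large $r$,

$$\mathbb P(U(y)>r)\le\mathbb P(\Gamma\ge cr^{\kappa/2})\le e^{-cr^\kappa}.$$

Together with its mirror image and Proposition 4.2, this proves confinement. It also gives the upper bound, since $\xi\le U(y)$.

**Step 2: the lower bound.** Let $r_j:=2^j$. Choose $\beta$ such that $|b|\le\beta r_j^q$ on $[r_j/2,4r_j]$ for all $j\ge0$. Starting at time $1$, place consecutive intervals $\Delta_j$, $j\ge j_0$, of lengths $r_j^{1-q}$. Let $h_j$ have slope $(\beta+2)r_j^q$ on $\Delta_j$ and slope $0$ elsewhere. By (G1), $\|h_j\|=Cr_j^{\kappa/2}$.

Suppose that $\operatorname{osc}_{\Delta_j}\omega<r_j/2$. Consider a solution driven by $\omega+h_j$ that enters $\Delta_j$ at $r_j$ or above. Its total drift is at least $2r_j^q$ on $[r_j/2,4r_j]$. So it never falls to $r_j/2$, and if it reaches $3r_j$ it does not return to $2r_j$. If it does not reach $3r_j$, it gains at least $2r_j-r_j/2$. In all cases it leaves $\Delta_j$ above $r_{j+1}$.

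By (G2), the oscillation bound fails with probability at most $Ce^{-cr_j^\kappa}$. Choose $j_0$ large, and then $n$ large by Lemma 4.2, so that

$$A:=\{\phi_{0,1}(\xi,\omega+n\varrho)\ge r_{j_0}\}\cap\bigcap_{j\ge j_0}\{\operatorname{osc}_{\Delta_j}\omega<r_j/2\}$$

has probability at least $1/2$. Put $h:=n\varrho+\sum_{j_0\le j<m}h_j$, so that $\|h\|\le Cr_m^{\kappa/2}$. Almost surely on $A+h$, the stationary solution is above $r_m$ at the end of $\Delta_{m-1}$. Lemma 4.1 gives $\pi((r_m,\infty))\ge e^{-Cr_m^\kappa}$, and the lower bound follows. ∎

## 6 Preliminaries of Theorems 2.2 and 2.3

### 6.1 Escape through one block of scales

Fix $a\ge0$, $\eta>0$ and a power of two $K\ge8$. Put $M:=a\eta^{q_c}/H$. Let $\mathcal A=\mathcal A_a(\eta,K)$ be the set of $\omega\in C[1,K]$ for which there is a continuous function $x$ with

$$x_t\ge\eta t^H\quad\text{and}\quad\omega(t)>M+x_t+a\int_1^tx_u^{q_c}\,du\qquad\text{for all }t\in[1,K]. \tag{6.1}$$

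This set is nonempty, open and increasing. It is convex because $x\mapsto x^{q_c}$ is convex. In terms of (2.4), it forces $\alpha$, started from $M$, to stay below $Z$ and to be at most $M$ again at time $\log K$. We write $\mathbb P(\mathcal A)$ for $\mathbb P(B|_{[1,K]}\in\mathcal A)$, and omit such restrictions from now on.

**Lemma 6.1.** *Let $\ell>0$, and suppose that $S_{\ell K^k}\omega\in\mathcal A$ for $0\le k<N$. Let $y$ solve $dy=\tilde b(y)\,dt+d\omega$, where $\tilde b(x)\ge-ax^{q_c}$ for $x\ge\eta\ell^H$. If $y_\ell\ge\omega(\ell)-M\ell^H$, then $y_t>\eta t^H$ on $[\ell,\ell K^N]$.*

*Proof.* Let $s=\ell K^k$, and assume inductively that $y_s\ge\omega(s)-Ms^H$. Rescaling (6.1) gives a function $x_t\ge\eta t^H$ on $[s,Ks]$ with $\omega(t)>Ms^H+x_t+a\int_s^tx_u^{q_c}du$. In particular $y_s>x_s$. As long as $y\ge x$, we have $\tilde b(y)\ge-ax^{q_c}$, and therefore

$$y_t\ge\omega(t)-Ms^H-a\int_s^tx_u^{q_c}\,du>x_t .$$

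So $y>x$ on the whole interval. Finally $a\int_s^{Ks}x_u^{q_c}du\le M(Ks)^H-Ms^H$, which gives the induction hypothesis at time $Ks$. ∎

For $\epsilon\in\mathbb R^N$, define

$$F(\epsilon):=\{S_{K^k}B+\epsilon_k\in\mathcal A\text{ for }0\le k<N\},\qquad F:=F(0).$$

**Lemma 6.2.** *We have $\mathbb P(F)\ge\mathbb P(\mathcal A)^N$. Moreover, if all the $\epsilon_k$ are nonnegative, then*

$$\mathbb P(F(\epsilon))\le\mathbb P(F)\exp\Big(C_0\sum_k\epsilon_k\Big),\qquad C_0:=-\log\mathbb P(B-1\in\mathcal A)<\infty .$$

*Proof.* The first bound is (G3). The function $f(\epsilon):=\log\mathbb P(F(\epsilon))$ is finite by (G1) and concave by (G4). Let $\mu$ be a supergradient at $0$, and let $e_k$ be a coordinate vector. Since $F(-e_k)=F\cap\{S_{K^k}B-1\in\mathcal A\}$, (G3) gives

$$f(0)-C_0\le f(-e_k)\le f(0)-\mu_k .$$

Thus $\mu_k\le C_0$, and $f(\epsilon)\le f(0)+\sum_k\mu_k\epsilon_k$ proves the claim. ∎

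### 6.2 Extracting an environment from the noise

Divide the past into the intervals

$$I_0:=[-1,0],\qquad I_j:=[-K^j,-K^{j-1}]\quad(1\le j\le N),\qquad I_{N+1}:=(-\infty,-K^N].$$

The weight $|u|^{1-2H}$ belongs to the Muckenhoupt class $A_2$. The weighted Littlewood–Paley theorem of Kurtz [16], applied to $\hat f$, gives $C=C(H)$ such that

$$C^{-1}v(f)\le\sum_Jv(f\mathbf 1_J)\le Cv(f), \tag{6.2}$$

where $J$ ranges over the intervals $\pm[2^i,2^{i+1}]$, $i\in\mathbb Z$. Each $I_j$ is a union of such intervals, up to a point. Applying (6.2) to each $f\mathbf 1_{I_j}$ and then to $f$, we find $p=p(H)\in(0,1/2]$ such that

$$p\sum_jv(f\mathbf 1_{I_j})\le v(f).$$

The difference of the two sides is the variance form of a centred Gaussian process $\Theta$. It has a continuous version, since its increments have smaller variances than those of $B$. We may therefore realize

$$B=\Theta+\sqrt p\,\sum_{j=0}^{N+1}W^j, \tag{6.3}$$

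with all terms independent. Here $W^j$ has the increments of an fBm on $I_j$, is constant on each side of $I_j$, and vanishes on $[0,\infty)$.

The process $\Theta$ is our environment. It equals $B$ on $[0,\infty)$. On each $I_j$, its increments are those of $\sqrt{1-p}$ times an fBm. Let $\mathcal G_j$ be the $\sigma$-field of the increments of $\Theta$ on $I_j$, and let $g_j(t):=\mathbb E[B_t|\mathcal G_j]$ for $t\ge0$, in a continuous version.

In the rest of this section, constants depend only on $H$, $K$ and $\mathcal A$, and never on $N$ or $j$.

**Lemma 6.3.** *Let $\nu:=\min(H,1-H)/4$. For $0\le k<N$ and $0\le j\le N+1$,*

$$\mathbb E\sup_{[1,K]}|S_{K^k}g_j|\le CK^{-2\nu|k-j|}.$$

*Proof.* Let $f$ be a step function supported in $J=[-2\lambda,-\lambda]$. For $0\le s<t$,

$$\operatorname{Cov}\Big(B_t-B_s,\int f\,dB\Big)=H(2H-1)\int_s^t\!\!\int f(w)(u-w)^{2H-2}\,dw\,du .$$

Take a smooth $\chi$, equal to $1$ on $[-2,-1]$ and supported in $[-3,-1/2]$. By (G1) and scaling, $w\mapsto\chi(w/\lambda)(u-w)^{2H-2}$ is the derivative of a function of norm at most $C\sigma_\lambda(u)$, where

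$$\sigma_\lambda(u):=\lambda^{1-H}(\lambda+u)^{2H-2}.$$

The covariance is therefore at most $Cv(f)^{1/2}\int_s^t\sigma_\lambda$ in absolute value.

Now let $f$ be supported in $I_j$. Then $v(f\mathbf 1_J)\le Cv(f)$ by (6.2), and $\operatorname{Var}\int f\,d\Theta=(1-p)v(f)$. The covariance with $B_t-B_s$ is unchanged if $dB$ is replaced by $d\Theta$. By duality,

$$\|g_j(t)-g_j(s)\|_{L^2}\le C\sum_\lambda\int_s^t\sigma_\lambda(u)\,du,$$

where the sum is over $\lambda\in2^{\mathbb Z}$ with $[-2\lambda,-\lambda]\subset I_j$. Since $g_j(0)=0$, we may bound the supremum by the total variation, and obtain

$$t^{-H}\,\mathbb E\sup_{[0,t]}|g_j|\le C\sum_\lambda\Big(\frac t\lambda\Big)^{-H}\int_0^{t/\lambda}(1+u)^{2H-2}du\le C\sum_\lambda\min\Big(\frac t\lambda,\frac\lambda t\Big)^{2\nu}.$$

Take $t=K^{k+1}$, which lies in $[1,K^N]$, and sum the geometric series. ∎

**Lemma 6.4.** *The densities $D_j:=\mathbb P(F|\mathcal G_j)/\mathbb P(F)$ satisfy $\mathbb ED_j^2\le C$.*

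*Proof.* Put $w_k:=K^{-\nu|k-j|}$. For a continuous function $g$, let

$$\Gamma(g):=\max_{0\le k<N}w_k^{-1}\sup_{[1,K]}|S_{K^k}g| .$$

Lemma 6.3 gives $\mathbb E\Gamma(g_j)\le C_1$. On $[0,\infty)$, write $B=B'+g_j$, with $B'$ independent of $\mathcal G_j$. Then $\mathbb P(F|\mathcal G_j)=\Phi(g_j)$, where $\Phi(g):=\mathbb P(B'+g\in F)$.

Fix a deterministic $g$. The events $\{B'+g\in F\}$ and $\{\Gamma(g_j)\le2C_1\}$ are independent, and the second has probability at least $1/2$. As $\mathcal A$ is increasing, together they imply $F(\epsilon)$ with $\epsilon_k=(\Gamma(g)+2C_1)w_k$. Since $\sum_kw_k\le C$, Lemma 6.2 yields

$$\Phi(g)\le Ce^{C\Gamma(g)}\,\mathbb P(F).$$

Hence $D_j\le Ce^{C\Gamma(g_j)}$, and (G2) concludes the proof. ∎

### 6.3 The quenched decoupling

**Proposition 6.1.** *For $0\le j\le N+1$, let $G_j$ be an event of positive probability determined by the increments of $B$ on $I_j$. Then*

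$$\mathbb P\Big(F\cap\bigcap_jG_j\Big)\ge\mathbb P(\mathcal A)^N\exp\Big(-C\sum_j\sqrt{\mathbb P(G_j)^{-2}-1}\Big).$$

For $F=\Omega$, bounds of this kind are the Gaussian reverse Hölder inequalities of [7]. Splitting off independent components is also a standard device in Gaussian persistence, see [10]. What matters here is that the rare event $F$ keeps its exact exponent.

*Proof.* By (6.3), the $G_j$ are independent given $\Theta$, and $F$ is determined by $\Theta$. The variable $u_j:=-\log\mathbb P(G_j|\Theta)\ge0$ is $\mathcal G_j$-measurable. By Jensen's inequality,

$$\mathbb P\Big(F\cap\bigcap_jG_j\Big)=\mathbb E\big[\mathbf 1_Fe^{-\sum_ju_j}\big]\ge\mathbb P(F)\exp\Big(-\sum_j\mathbb E[u_jD_j]\Big). \tag{6.4}$$

We use Borell's reverse hypercontractive inequality [6]. Let $W,W'$ be independent copies of a centred Gaussian process, and let $\rho\in(0,1)$. If $r<0<s<1$ and $\rho^2(1-r)\le1-s$, then for every measurable set $G$,

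$$\mathbb E\Big[\mathbb P\big(\rho W+\sqrt{1-\rho^2}\,W'\in G\,\big|\,W\big)^r\Big]\le\mathbb P(W\in G)^{r/s}.$$

Take $\rho^2=1-p$, $s=p/2$ and $r=-p/(2-2p)$. This gives $\mathbb Ee^{|r|u_j}\le\mathbb P(G_j)^{-2}$, and so

$$\mathbb Eu_j^2\le2r^{-2}\big(\mathbb P(G_j)^{-2}-1\big).$$

It remains to apply the Cauchy–Schwarz inequality in (6.4), together with Lemmas 6.4 and 6.2. ∎

## 7 Proof of Theorem 2.2

**Step 1: existence of the limit.** We show that the limit exists and that

$$\vartheta(a)=\inf_{\eta,K}\frac{-\log\mathbb P(\mathcal A_a(\eta,K))}{\log K}. \tag{7.1}$$

Start (2.3) from $z:=a+2$ instead of $1$. If $\inf_{[0,1]}B>-1$, then $\psi>1$ on $[0,1]$ and $\psi_1\ge B_1$. If $F$ also holds, Lemma 6.1 shows that $\psi$ survives until time $K^N$. By scaling and (G3),

$$\mathbb P\big(\Sigma_a(z^{-1/H}K^N)\big)\ge c\,\mathbb P(\mathcal A)^N .$$

Since $\Sigma_a(T)$ decreases with $T$, the upper limit of $-\log\mathbb P(\Sigma_a(T))/\log T$ is at most the right side of (7.1). In particular it is finite.

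Conversely, let $h_1(t):=C\eta\operatorname{Cov}\big(B_t,\int_0^{\log K}Z_s\,ds\big)$. The covariance of $Z$ is positive and integrable. So, with constants depending only on $H$, we can arrange that

$$h_1(t)\ge\eta t^H\ \text{ on }[1,K],\qquad\|h_1\|\le C\eta\sqrt{\log K}.$$

Put $h:=h_1+(M+2)\varrho$. If $\omega\in\Sigma_a(K)$, then $x_t:=\psi_t+\eta t^H$ satisfies (6.1) for $\omega+h$, because $x^{q_c}\le\psi^{q_c}$. Lemma 4.1 gives

$$d(\mathcal A)\le d(\Sigma_a(K))+C\eta\sqrt{\log K}+C(M+2).$$

Divide by $\sqrt{2\log K}$. Let $K\to\infty$ along powers of two that realize the lower limit, which is possible by monotonicity. Then let $\eta\to0$. This shows that the right side of (7.1) is at most the lower limit.

**Step 2: convexity.** Comparison of differential equations shows that $\vartheta$ is nondecreasing. The function

$$(\lambda,x)\mapsto\lambda^{1/H}x^{q_c}=x(\lambda/x)^{1/H}$$

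is convex on $[0,\infty)\times(0,\infty)$. So a convex combination of two surviving solutions of (2.3) is a positive subsolution, for the same combination of the noises and of the parameters $\lambda=a^H$. The corresponding solution survives as well. By (G4), $-\log\mathbb P(\Sigma_a(T))$ is convex in $a^H$, and so is $\vartheta$. A finite, convex, nondecreasing function on $[0,\infty)$ is continuous.

**Step 3: small and large $a$.** Molchan's theorem [21] states that $\mathbb P(\sup_{[0,T]}B<1)=T^{H-1+o(1)}$. Hence $\vartheta(0)=1-H$.

On $\Sigma_a(T)$ we have $1+B_t\ge\psi_t+a\int_1^t\psi_u^{q_c}du$ for $t\in[1,T]$. Integrate this against $t^{-1-H}dt$, and use the inequality $x+yx^{q_c}\ge\max(x,yx^{q_c})\geq y^H$. We get

$$\frac1H+\int_0^{\log T}Z_s\,ds\ge\int_1^{T/2}u^{-1-H}\big(\psi_u+c\,a\,u\,\psi_u^{q_c}\big)\,du\ge(ca)^H\log\frac T2 .$$

The integral on the left is a centred Gaussian variable of variance at most $C\log T$. Therefore $\vartheta(a)\ge c\,a^{2H}$.

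So $\vartheta$ takes the value $1$ at some $a_c\in(0,\infty)$. Since $\vartheta(0)<1$, convexity gives $\vartheta<1$ before $a_c$ and $\vartheta>1$ after it. ∎

## 8 Proof of Theorem 2.3

### 8.1 Confinement above the threshold

**Proposition 8.1.** *If $q=q_c$ and $a>a_c$, then $\mathbb P(U(y)>r)\le r^{-(\vartheta(a)-1)/H+o(1)}$ for every $y$.*

*Proof.* Take $a'\in(a_c,a)$. By monotonicity we may increase $y$, so that $y>0$ and $b(x)\le-a'x^{q_c}$ for $x\ge y$. Fix a small $\varepsilon>0$, and let $m_0:=\lceil r^{(1-\varepsilon)/H}\rceil$.

If $U(y)>r>y$, there are $u<0$ and a solution $x$ with $x_u=y$, $x\ge y$ on $[u,0]$, and $x_0>r$. On this interval $x_t\le y+B_t-B_u$. One of three things then happens.

- We have $u\ge-m_0$, so that $\operatorname{osc}_{[-m_0,0]}B\ge r-y$.
- For some integer $m\ge m_0$, $\operatorname{osc}_{[-m-1,-m]}B\ge m^{\varepsilon H}-y$.
- For some integer $m\ge m_0$, $u\in[-m-1,-m)$ and $x_{-m}\le m^{\varepsilon H}$.

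By (G2), the first two events have probability smaller than any power of $1/r$. In the third case, start the equation in (2.3), with parameter $a'$, from $m^{\varepsilon H}$ at time $-m$. Its solution dominates $x$, so it survives until time $0$. By scaling, this has probability $\mathbb P(\Sigma_{a'}(m^{1-\varepsilon}))$.

For small $\varepsilon$ and large $r$, Theorem 2.2 bounds the sum of these probabilities by

$$\sum_{m\ge m_0}m^{-(1-\varepsilon)^2\vartheta(a')}\le Cm_0^{1-(1-\varepsilon)^2\vartheta(a')}.$$

Let $\varepsilon\to0$ and then $a'\uparrow a$. ∎

### 8.2 Long excursions of a stationary solution

**Proposition 8.2.** *Assume that $b$ is bounded, and that $b(x)\ge-a'x^{q_c}$ for large $x$, where $a'>0$. If there is a stationary solution, then $\vartheta(a')\ge1$ and*

$$\pi((r,\infty))\ge r^{-(\vartheta(a')-1)/H-o(1)} .$$

*Proof.* The process $X^*_t:=\xi\circ\tau_t$ has a continuous version that solves (2.1) on $\mathbb R$. Let $\beta:=\sup|b|$, and fix $\varepsilon>0$. We choose four things, in this order.

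1. By (7.1), choose $\mathcal A=\mathcal A_{a'}(\eta,K)$ with $\mathbb P(\mathcal A)\ge K^{-\vartheta(a')-\varepsilon}$.
2. With the constant $C$ of Proposition 6.1, choose $\delta>0$ such that $C\sqrt{(1-\delta)^{-2}-1}\le\varepsilon\log K$.
3. Choose $R$ with $\pi((-R,R))>1-\delta/2$.
4. Choose $\ell$ so large that $\eta\ell^H>R$, that $b(x)\ge-a'x^{q_c}$ for $x\ge\eta\ell^H$, and that
$$\mathbb P\big(\phi_{0,t}([-R,R])\subset[-R,R]\big)\ge1-\delta\quad\text{for all }t\ge\ell .$$
The last condition can be met by Proposition 4.1, applied to $y=\pm R$.

We apply Proposition 6.1 to the fBm $S_\ell B$, with the events

$$\begin{aligned}
G_{N+1}&:=\{|X^*_{-\ell K^N}|\le R\},\\
G_j&:=\{\phi_{-\ell K^j,-\ell K^{j-1}}([-R,R])\subset[-R,R]\}\qquad(1\le j\le N),\\
G_0&:=\{B_0-B_{-\ell}\ge R+2\beta\ell\}.
\end{aligned}$$

Each $G_j$ is determined by the increments of $B$ on $\ell I_j$. We have $\mathbb P(G_j)\ge1-\delta$ for $j\ge1$, while $\mathbb P(G_0)$ is positive and does not depend on $N$.

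On the intersection of the $G_j$, we have $|X^*_{-\ell}|\le R$ and

$$X^*_\ell\ge-R+B_\ell-B_{-\ell}-2\beta\ell\ge B_\ell .$$

If $S_\ell B\in F$ as well, Lemma 6.1 applies to $X^*$. Consequently the event

$$E:=\{|X^*_{-\ell}|\le R\}\cap\{X^*_t>\eta t^H\text{ for all }t\in[\ell,\ell K^N]\}$$

satisfies $\mathbb P(E)\ge cK^{-N(\vartheta(a')+2\varepsilon)}$, with $c$ independent of $N$.

We conclude by the counting argument behind Kac's formula. For integers $0\le m\le K^N/4$, let $E_m$ be the event $E$ translated forward in time by $2\ell m$. These events are disjoint. Indeed, for $m<m'$, the event $E_m$ forces $X^*_{2\ell m'-\ell}>R$, which $E_{m'}$ forbids.

Each $E_m$ implies that $X^*_{\ell K^N}>r_N:=\eta(\ell K^N/2)^H$. By stationarity,

$$\pi((r_N,\infty))\ge\frac c4\,K^{N(1-\vartheta(a')-2\varepsilon)} .$$

The left side is at most $1$, so $\vartheta(a')+2\varepsilon\ge1$. Since $(r_N)$ is a geometric sequence and $\varepsilon$ is arbitrary, both claims follow. ∎

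### 8.3 Conclusion

As $q\le q_c<0$, the drift $b$ is bounded.

Let $q=q_c$ and $a>a_c$. Proposition 8.1, its mirror image and Proposition 4.2 show that the equation is confining. Since $\xi\le U(y)$, we have $\pi((r,\infty))\le\mathbb P(U(y)>r)$. Proposition 8.1 bounds both quantities from above. Proposition 8.2 bounds both from below, for every $a'>a$. Letting $a'\downarrow a$ and using the continuity of $\vartheta$ proves point 1; the left tail is the mirror image.

In both cases of point 2, there is $a'\in(0,a_c)$ such that $b(x)\ge-a'x^{q_c}$ for large $x$. Since $\vartheta(a')<1$, Proposition 8.2 excludes any stationary solution. Proposition 4.3 then shows that the equation is non-confining. ∎
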